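\documentclass{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Bs}{\mathcal{B}^s_{p,q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\heading}[1]{\par\vspace{1cm}\centerline{\bf #1}%
\addcontentsline{toc}{part}{#1}\nopagebreak\vspace{6mm}}
\newcommand{\assumption}[1]{\par\medskip\noindent
\fbox{\begin{minipage}{0.97\textwidth}#1\end{minipage}}\par\medskip}

\title{Transfer operators as sums of shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Arbieto and Smania on the action of transfer operators on the Besov spaces of a measure space with a good grid. The operator is split into pieces that move every atom by the same number of levels, and these pieces form a geometric series.

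The proof needs one hypothesis fewer than the original. It also gives the bound on the essential spectral radius and the Lasota--Yorke inequality with one constant factor removed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\heading{I. INTRODUCTION.}

A piecewise invertible map with inverse branches $h_r$ and weights $g_r$ has the transfer operator
$$\Phi f=\sum_r g_r\cdot f\circ h_r .$$
Arbieto and Smania \cite{AS} studied $\Phi$ on Besov spaces $\Bs$ whose elements are series of atoms, an atom being a multiple of the indicator function of a cell in a nested sequence of partitions. Their main theorem, the Key Technical Result \cite[Theorem 11.1]{AS}, turns atomic expansions of $f$ on the ranges of the branches into an atomic expansion of $\Phi f$. It controls both the size and the sign of the new coefficients.

\medskip
\noindent\textit{We prove this theorem by writing $\Phi f$ as a \textbf{sum of shifts}. Inside one shift, the pieces that come from a given branch and a given level have \textbf{disjoint supports}, so their total cost can be read off from the hypotheses. The only tools are the inequalities of H\"older and Minkowski and the \textbf{rearrangement of an absolutely convergent series}.}

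\section{Function spaces for transfer operators}

Invariant densities, rates of mixing and limit theorems are commonly obtained from a Banach space on which $\Phi$ is quasi-compact; see Baladi \cite{Ba}. Ruelle \cite{Ru} worked on symbolic spaces. For maps with discontinuities, Lasota and Yorke \cite{LY} used functions of bounded variation, Keller \cite{Ke} and Saussol \cite{Sa} used spaces defined by oscillations, and Thomine \cite{Th} used Sobolev spaces. Nakano and Sakamoto \cite{NS} treated smooth expanding maps on classical Besov spaces.

The spaces in \cite{AS} were constructed by Smania \cite{S1} and require no metric on the phase space. Smania \cite{S2} checked the hypotheses of \cite{AS} for many systems, among them Lorenz maps and generic piecewise smooth expanding maps in higher dimension. The only earlier proof of the main theorem that we know is the one in \cite[Section 17]{AS}.

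\section{Where does the simplification come from?}

The proof in \cite{AS} truncates $\Phi f$ in three parameters and expands each truncation in an auxiliary class of atoms, the Besov atoms. The coefficients are bounded by two parallel convolution estimates, one for each form of the slicing hypothesis. Three results of \cite{S1} complete the argument. An embedding in a Lebesgue space $L^{t_0}$ and a compactness theorem remove the truncations, and a conversion theorem replaces Besov atoms by ordinary ones \cite[Propositions 5.2--5.4]{AS}.

We instead label each piece of the image of an atom by two integers: the change of level $l$ caused by the branch, and the further change $n$ caused by the potential. We fix $(l,n)$ \emph{before} summing over anything else. This has three effects.

\medskip
\noindent{\it Levels do not interact.} Each level of the output comes from a single level of the input. The exponent $q$ plays no role, and the two forms of the slicing hypothesis are handled in one line.

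\medskip
\noindent{\it One class of atoms is enough.} The coefficients of $\Phi f$ are given by a formula, so there is nothing to convert. Their positivity is visible in that formula.

\medskip
\noindent{\it No truncation is needed.} The estimate bounds the sum of the absolute values of all the terms, so it also justifies rearranging them. We use neither compactness nor the embedding, and we drop the assumption of \cite{AS} that $\Phi$ is bounded from $L^{t_0}$ to $L^1$.

\medskip
Several ingredients are borrowed. The numbers $t_W$ in Step 1 and the bound \eqref{tsum} for them come from \cite{AS}. The gain from the extra smoothness of the potential is the mechanism behind the conversion theorem of \cite{S1}, which is in turn related to the almost diagonal matrices of Frazier and Jawerth \cite{FJ}. Summing a matrix diagonal by diagonal is the usual proof of Young's inequality, and the word ``shift'' is taken from the dyadic representations of singular integrals by Petermichl \cite{Pe} and Hyt\"onen \cite{Hy}. No result from these papers is used in our proofs.

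\heading{II. PRELIMINARIES.}

Throughout, $p\in[1,\infty)$, $q\in[1,\infty]$, $0<s<\beta<1/p$, $\epsilon>0$ and $\gamma\in(0,1]$. (For $\gamma=0$ the constant in \cite{AS} is infinite.) A prime denotes the conjugate exponent, and $|A|$ is the measure of a set $A$.

\section{Grids}

A {\bf good grid} on a probability space $(J,\mu)$ is a sequence $\HH=(\HH^k)_{k\ge0}$ of finite families of sets of positive measure, called the cells of level $k$. The cells of one level are pairwise disjoint and cover $J$ up to a null set, $\HH^0=\{J\}$, and each $P\in\HH^{k+1}$ lies in some $W\in\HH^k$ with $|P|\le\lambda_G|W|$. Here $\lambda_G<1$ is fixed. Thus
\begin{equation}\label{grid}
|P|\le\lambda_G^{\,n}|W|\qquad\text{if } P\in\HH^{i+n},\ W\in\HH^i,\ P\subset W.
\end{equation}
The further conditions imposed on good grids in \cite{AS} will not be needed.

\section{Sequences and Besov spaces}

The {\bf atom} on a set $P$ is $a_P=|P|^{s-1/p}1_P$. For a complex sequence $z=(z(P))$ indexed by the cells of $\HH$, put
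$$\|z\|=\Big(\sum_k\Big(\sum_{P\in\HH^k}|z(P)|^p\Big)^{q/p}\Big)^{1/q},
\qquad Sz=\sum_k\sum_{P\in\HH^k}z(P)\,a_P,$$
with a supremum over $k$ in the first formula if $q=\infty$. We call $\|z\|$ the {\bf cost} of $z$. We write $|z|$ for the sequence of absolute values, and $z^k$ for the restriction of $z$ to level $k$, extended by zero. Atoms of level $k$ have disjoint supports and $\|a_P\|_{L^p}=|P|^s\le\lambda_G^{ks}$, so
\begin{equation}\label{lp}
\big\|S|z|\big\|_{L^p}\le\sum_k\lambda_G^{ks}\|z^k\|\le\frac{\|z\|}{1-\lambda_G^s}.
\end{equation}
Hence if $z$ has finite cost, $Sz$ converges absolutely, both in $L^p$ and almost everywhere. We then call $z$ a {\bf representation} of $Sz$.

The space $\Bs(\HH)$ consists of the functions that have a representation, and the norm is the infimum of the costs. By \eqref{lp} it is the quotient of a Banach space of sequences by a closed subspace, so it is complete. For a cell $W$, the space $\B^\beta_{p,q}(W)$ is defined in the same way, using only cells $P\subset W$ and the functions $|P|^{\beta-1/p}1_P=|P|^{\beta-s}a_P$ in place of $a_P$.

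For countably many nonnegative sequences $z_i$, Minkowski's inequality gives
\begin{equation}\label{mink}
\Big\|\sum_i z_i\Big\|\le\sum_i\|z_i\|.
\end{equation}
If they are all supported on the same level, and at most $M$ of them are nonzero at any cell, then H\"older's inequality at each cell gives
\begin{equation}\label{hold}
\Big\|\sum_i z_i\Big\|\le M^{1/p'}\Big(\sum_i\|z_i\|^p\Big)^{1/p}.
\end{equation}
For $M=\infty$ we read $M^{1/p'}$ as $1$ if $p=1$, and the right side as $+\infty$ if $p>1$.

\section{Branches and potentials}\label{branches}

Fix probability spaces with good grids $(I,m,\PP)$ and $(J,\mu,\HH)$. From now on $\lambda_G$ is the constant of $\HH$. For each $r$ in a countable set we are given:
\begin{itemize}
\item measurable sets $I_r\subset I$ and $J_r\subset J$;
\item a {\bf branch}, that is, a measurable map $h_r\colon J_r\to I_r$ under which null sets have null preimages;
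\item a measurable {\bf potential} $g_r\colon J_r\to\mathbb C$;
\item a {\bf local grid} $(\GG_r^j)_{j\ge0}$, where each $\GG_r^j$ is a finite family of pairwise disjoint subsets of $I_r$ of positive measure. Cells of different levels are regarded as distinct.
\end{itemize}
Let $\Phi_rf=g_r\cdot f\circ h_r$ on $J_r$ and $\Phi_rf=0$ elsewhere, and let $\Phi f=\sum_r\Phi_rf$.

\assumption{{\bf Assumption A.} There are numbers $A_r,B_r,D_r>0$, $\alpha_r\ge0$, $\epsilon_r=\pm\epsilon$ and $0<\lambda_r\le\lambda<1$ for which the following holds. Let $Q\in\GG_r^j$ and $\Omega=h_r^{-1}(Q)$. Then $\Omega$ contains a cell of $\HH$, and if $k$ is the least level of such a cell:

\smallskip
\noindent{\bf (Shape)} Up to a null set, $\Omega$ is a union of pairwise disjoint cells $W\subset\Omega$ of $\HH$. The family $\FF^i$ of those of level $i\ge k$ satisfies
$$\sum_{W\in\FF^i}\big(|W|/|\Omega|\big)^{1-sp}\le A_r\lambda_r^{p(i-k)}.$$
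{\bf (Scale)} $|j-k|\ge\alpha_r$ and $\big(|Q|/|\Omega|\big)^{\epsilon_r}\le B_r^{\epsilon}\lambda_r^{|j-k|}$.

\smallskip
\noindent{\bf (Potential)} For each cell $W\subset\Omega$,
$$\|g_r1_W\|_{\B^\beta_{p,q}(W)}\le D_r\big(|Q|/|\Omega|\big)^{1/p-s+\epsilon_r}|W|^{1/p-\beta}.$$}

The potentials are called {\bf positive} if, in the last condition, $g_r1_W$ always has a nonnegative $\B^\beta_{p,q}(W)$-representation whose cost obeys the stated bound. Put
$$\Theta_r=A_r^{1/p}B_r^{\epsilon}D_r\lambda_r^{(1-\gamma)\alpha_r},
\qquad N=\sup_{P\in\HH}\#\{r\colon P\subset J_r\}.$$

Assumption A follows from Assumptions $A_1$ and $A_2$ of \cite{AS} through Table \ref{dict}, and $\Theta_r$ and $N$ are the same numbers as there. We have made explicit two conventions on local grids that the proof in \cite{AS} uses tacitly: cells of one level are disjoint, and the index $j$ in (Scale) is the level of $Q$. Section \ref{local} shows that the theorem needs both.

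\begin{table}[h]
\centering
\caption{Dictionary of constants}\label{dict}
\begin{tabular}{ccl}
\toprule
Here & In \cite{AS} & Role\\
\midrule
$A_r$ & $C^r_{DGD1}$ & shape of preimages\\
$B_r,\ \alpha_r$ & $C^r_{DC1},\ a_r$ & change of scale\\
$D_r$ & $C^r_{DRP}$ & size of the potential\\
$\lambda_r$ & $\max\{(\lambda^r_{DC2})^{\epsilon},(\lambda^r_{DGD2})^{1/p}\}$ & decay rate of one branch\\
$\lambda,\ \lambda_G$ & $\lambda_{DRS2},\ \lambda_{G2}$ & uniform decay rates\\
$C,\ C_{FR},\ C_{ES}$ & $C_{DRS1},\ C_{DRSFR},\ C_{DRSES}$ & slicing constants\\
\bottomrule
\end{tabular}
\end{table}

\section{Slicings}

Let $d$ be a representation of $f\in\Bs(\PP)$. A {\bf $C$-regular slicing} of $d$ is a family of expansions
\begin{equation}\label{slice}
f1_{I_r}=\sum_j\sum_{Q\in\GG_r^j}c_Q^r\,a_Q,
\end{equation}
each absolutely convergent in $L^p$ as a series in $j$, such that the numbers
$$x_{r,j}=\Theta_r\Big(\sum_{Q\in\GG_r^j}|c_Q^r|^p\Big)^{1/p},\qquad
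b_j=\min\Big\{\sum_rx_{r,j},\ N^{1/p'}\Big(\sum_rx_{r,j}^p\Big)^{1/p}\Big\}$$
satisfy
\begin{equation}\label{slicebound}
\|(b_j)_j\|_{\ell^q}\le C\|d\|.
\end{equation}
When $d\ge0$ we also require $c_Q^r\ge0$. In \cite{AS} the bound \eqref{slicebound} is assumed for one of the two entries of the minimum, the same one for all $j$. Both alternatives are therefore covered.

\heading{III. STATEMENT OF RESULTS.}

\section{The main theorem}

Define
$$\rho=\lambda_G^{\beta-s},\qquad K_0=\frac{1}{1-\rho}\cdot\frac{1+\lambda^\gamma}{1-\lambda^\gamma}.$$

\begin{theorem}[Arbieto--Smania]\label{main}
Suppose that Assumption A holds and let $K>K_0$. Let $d$ be a representation of $f\in\Bs(\PP)$ with a $C$-regular slicing. Then $\sum_r\Phi_rf$ converges absolutely almost everywhere, $\Phi f\in\Bs(\HH)$, and $\Phi f$ has a representation $z$ with
$$\|z\|\le KC\|d\|.$$
If the potentials are positive and $d\ge0$, then $z$ can be taken nonnegative.
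\end{theorem}

Since $1+\lambda^\gamma<2$, we may take
$$K=C_{GBS}\,C_D,\qquad\text{where}\quad C_{GBS}=\frac1{1-\rho},\quad C_D=\frac2{1-\lambda^\gamma}.$$
This gives \cite[Theorem 11.1]{AS}, without Assumption $A_3$ of that paper. No value is assigned there to the grid constant $C_{GBS}$. Section \ref{constant} shows that any other admissible value can be used as well.

\section{Spectral consequences}

The next hypothesis is the essential slicing of \cite{AS}.

\assumption{{\bf Assumption B.} The spaces $(J,\mu,\HH)$ and $(I,m,\PP)$ are equal, and there is a finite set of cells $\PP'$ with the following property. A sequence of finite cost has a $C_{FR}$-regular slicing if it is supported on $\PP'$, and a $C_{ES}$-regular slicing if it vanishes on $\PP'$.}

\begin{corollary}\label{spectral}
Suppose that Assumptions A and B hold. Let $K>K_0$ and $\theta=KC_{ES}$.
\begin{itemize}
\item[A.] $\Phi$ is bounded on $\Bs$, with norm at most $K(C_{FR}+C_{ES})$.
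\item[B.] $\Phi$ is the sum of a bounded operator of finite rank and an operator of norm at most $\theta$. Hence its essential spectral radius is at most $\theta$.
\item[C.] If $\theta<1$ and $\|\Phi f\|_{L^1}\le\|f\|_{L^1}$ on $\Bs$, then there is $C_1$ such that for all $f\in\Bs$ and $n\ge0$
$$\|\Phi^nf\|_{\Bs}\le\theta^n\|f\|_{\Bs}+C_1\|f\|_{L^1}.$$
\end{itemize}
\end{corollary}

The corresponding bounds in \cite[Corollary 13.1 and Theorem 14.1]{AS} contain a further factor $C_{GC}\ge1$. It comes from a canonical choice of representation, which we do not use. We do not revisit the criteria for the existence of slicings or the ergodic applications in \cite{AS}.

\heading{IV. THE SHIFT DECOMPOSITION.}

\section{Proof of Theorem \ref{main}}

Let $\tau=K/K_0>1$. For $l\in\mathbb Z$ and $n\ge0$ put
$$\omega_{l,n}=\tau\lambda^{\gamma|l|}\rho^n,\qquad\text{so that}\qquad\sum_{l,n}\omega_{l,n}=K.$$

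\subsection{Step 1: One atom}
Fix $r$ and $Q\in\GG_r^j$. Let $\Omega$, $k$ and $\FF^i$ be as in Assumption A, with $\FF^i=\emptyset$ for all integers $i<k$. For $W\in\FF^i$ set
$$t_W=D_r\big(|Q|/|\Omega|\big)^{\epsilon_r}\big(|W|/|\Omega|\big)^{1/p-s}.$$
By (Shape) and (Scale),
\begin{equation}\label{tsum}
\Big(\sum_{W\in\FF^i}t_W^p\Big)^{1/p}
\le A_r^{1/p}B_r^\epsilon D_r\,\lambda_r^{|j-k|+|i-k|}
\le\Theta_r\lambda^{\gamma|i-j|}.
\end{equation}
The second inequality holds because $|j-k|+|i-k|$ is at least $\alpha_r$ and at least $|i-j|$, hence at least $(1-\gamma)\alpha_r+\gamma|i-j|$.

Since $\Phi_ra_Q=|Q|^{s-1/p}g_r1_\Omega$, condition (Potential) says that
\begin{equation}\label{piece}
\|1_W\Phi_ra_Q\|_{\B^\beta_{p,q}(W)}\le t_W|W|^{s-\beta}.
\end{equation}
So we can write
$$1_W\Phi_ra_Q=\sum_{P\subset W}e_W(P)\,|P|^{\beta-s}a_P,
\qquad\|e_W\|\le\tau\,t_W|W|^{s-\beta},$$
with $e_W\ge0$ if the potentials are positive. Define
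$$u^{r,Q}_{l,n}(P)=e_W(P)\,|P|^{\beta-s}\qquad
\text{if } P\in\HH^{j+l+n}\text{ and }P\subset W\in\FF^{j+l},$$
and $u^{r,Q}_{l,n}(P)=0$ for all other cells. This sequence is supported on cells of level $j+l+n$ contained in $h_r^{-1}(Q)$. The cells $W$ partition $\Omega$ up to a null set, and $|P|^{\beta-s}\le\rho^n|W|^{\beta-s}$ by \eqref{grid}. Together with \eqref{tsum}, this gives
\begin{equation}\label{atom}
\Phi_ra_Q=\sum_l\sum_nSu^{r,Q}_{l,n}\quad\text{a.e.},\qquad
\|u^{r,Q}_{l,n}\|\le\tau\rho^n\Big(\sum_{W\in\FF^{j+l}}t_W^p\Big)^{1/p}\le\omega_{l,n}\Theta_r.
\end{equation}

\subsection{Step 2: One shift}
Fix $(l,n)$ and let
$$v_{r,j}=\sum_{Q\in\GG_r^j}|c_Q^r|\,|u^{r,Q}_{l,n}|,\qquad Z_{l,n}=\sum_j\sum_rv_{r,j}.$$
The cells of $\GG_r^j$ have disjoint preimages, so the terms of $v_{r,j}$ have disjoint supports, all on level $j+l+n$. Hence $\|v_{r,j}\|\le\omega_{l,n}x_{r,j}$ by \eqref{atom}.

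If $v_{r,j}(P)\ne0$ then $P\subset J_r$, which for a given $P$ happens for at most $N$ values of $r$. So \eqref{mink} and \eqref{hold} give $\|\sum_rv_{r,j}\|\le\omega_{l,n}b_j$. Different values of $j$ occupy different levels, and therefore
\begin{equation}\label{shift}
\|Z_{l,n}\|\le\omega_{l,n}\|(b_j)_j\|_{\ell^q}\le\omega_{l,n}\,C\|d\|.
\end{equation}

\subsection{Step 3: Adding the shifts}
By \eqref{mink} and \eqref{shift}, the sequence $Z=\sum_{l,n}Z_{l,n}$ has cost at most $KC\|d\|$. The series \eqref{slice} converge almost everywhere, and null sets have null preimages under $h_r$. Thus \eqref{atom} shows that, almost everywhere and for every $r$,
$$\Phi_rf=\sum_j\sum_{Q\in\GG_r^j}c_Q^r\,\Phi_ra_Q
=\sum_j\sum_{Q\in\GG_r^j}\sum_l\sum_n\sum_Pc_Q^r\,u^{r,Q}_{l,n}(P)\,a_P.$$
The absolute values of the terms on the right, summed over all indices including $r$, add up to $SZ$. By \eqref{lp} this is finite almost everywhere. We may therefore sum over $r$ and collect the terms with the same $P$. The result is $\Phi f=Sz$, where
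$$z=\sum_{l,n}\sum_{r,j}\sum_{Q\in\GG_r^j}c_Q^r\,u^{r,Q}_{l,n}.$$
Since $|z|\le Z$, we have $\|z\|\le KC\|d\|$. If the potentials are positive and $d\ge0$, every term of $z$ is nonnegative. \qed

\section{Proof of Corollary \ref{spectral}}

We need to remove the first levels of a representation by a linear operation on the function, at almost no cost. An average of conditional expectations does this, in the manner of the de la Vall\'ee Poussin means of a Fourier series.

\begin{lemma}\label{cut}
Let $t\ge0$ be an integer and $\eta>0$. There is a bounded operator $E\colon L^1\to\Bs$ of finite rank with the following property. If $d$ represents $f$, then $f-Ef$ has a representation $d'$ that vanishes on all levels below $t$ and satisfies $\|d'\|\le(1+\eta)\|d\|$.
\end{lemma}

\begin{proof}
Let $E_i$ be the conditional expectation with respect to $\PP^i$. It is bounded on $L^1$, and its range is a finite-dimensional subspace of $\Bs$. It fixes the atoms of level at most $i$, and
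$$E_ia_P=(|P|/|W|)^{s+1/p'}a_W\qquad\text{for cells }P\subset W\in\PP^i.$$
For $n\ge1$, $i\geq0$ and $W\in\PP^i$ let
$$w_n(W)=\sum_{P\in\PP^{i+n},\,P\subset W}(|P|/|W|)^{s+1/p'}d(P).$$
The ratios $|P|/|W|$ in this sum add up to $1$ and are at most $\lambda_G^n$. By H\"older's inequality, $|w_n(W)|^p\le\lambda_G^{nsp}\sum|d(P)|^p$, the sum being over the same cells. So $\|w_n\|\le\lambda_G^{ns}\|d\|$, and $w=\sum_{n\ge1}w_n$ has cost at most $\|d\|/(1-\lambda_G^s)$. Applying $E_i$ to $f=Sd$ level by level, we obtain
$$f-E_if=S\Big(\sum_{k>i}d^k-w^i\Big).$$
Let $E$ be the average of the $E_i$ over $t\le i<t+L$, and let $d'$ be the average of the corresponding sequences in parentheses. Then $f-Ef=Sd'$, and $d'$ vanishes below level $t$. The $w^i$ lie on different levels, so $|d'|\le|d|+|w|/L$. It suffices to take $L\ge1/(\eta(1-\lambda_G^s))$.
\end{proof}

\noindent{\it Proof of A.} Split a representation of $f$ into its parts on and off $\PP'$, apply Theorem \ref{main} to each, and take the infimum over representations.

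\medskip
\noindent{\it Proof of B.} Choose $t$ larger than the levels of all cells in $\PP'$, and $\eta>0$ with $K/(1+\eta)>K_0$. The sequence $d'$ of Lemma \ref{cut} vanishes on $\PP'$, so it has a $C_{ES}$-regular slicing. Theorem \ref{main}, with the constant $K/(1+\eta)$, gives $\|\Phi(f-Ef)\|_{\Bs}\le\theta\|d\|$. Thus $\Phi-\Phi E$ has norm at most $\theta$, while $\Phi E$ has finite rank.

\medskip
\noindent{\it Proof of C.} Let $C_0$ be the norm of $\Phi E\colon L^1\to\Bs$. Then
$$\|\Phi f\|_{\Bs}\le\theta\|f\|_{\Bs}+C_0\|f\|_{L^1},$$
and iteration gives the claim with $C_1=C_0/(1-\theta)$. \qed

\heading{V. COMPARISON WITH THE ORIGINAL STATEMENT.}

Nothing in this part is used in the proofs above.

\section{The grid constant}\label{constant}

Call $\phi$ a Besov atom on $W$ if $\|\phi\|_{\B^\beta_{p,q}(W)}\le|W|^{s-\beta}$. This is the normalization in \cite[Section 17, Claim 5]{AS}. In \cite{AS}, $C_{GBS}$ stands for a constant such that every sum $\sum_Wy(W)\phi_W$ of Besov atoms has a representation of cost at most $C_{GBS}\|y\|$, which is nonnegative when $y\ge0$ and the atoms are positive. Theorem \ref{main} reaches the value $1/(1-\rho)$ without appealing to this property. If a smaller constant with the property is given, it can be used instead, as follows.

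By \eqref{piece}, $1_W\Phi_ra_Q$ is $t_W=t_W^{r,Q}$ times a Besov atom. Run Step 2 with the sequence $(t_W)_{W\in\FF^{j+l}}$ in place of $u^{r,Q}_{l,n}$, using \eqref{tsum}, and sum over $l$. This shows that $y(W)=\sum_{r,Q}|c_Q^r|\,t_W^{r,Q}$ satisfies $\|y\|\le C_DC\|d\|$.

A Besov atom on $W$ has $L^1$ norm at most $\|a_W\|_{L^1}/(1-\lambda_G^\beta)$, and $Sy\in L^1$. So the series $\Phi f=\sum c_Q^r1_W\Phi_ra_Q$ converges absolutely in $L^1$ and can be grouped by $W$. As $\B^\beta_{p,q}(W)$ is complete, the group of $W$ is $y(W)$ times a Besov atom. In the positive case this atom is positive, as one sees by adding the nonnegative representations. The bound $C_{GBS}C_DC\|d\|$ follows.

\section{The conventions on local grids}\label{local}

Read literally, the definitions in \cite{AS} allow cells of one level of $\GG_r$ to overlap. They also state (Scale) with $j$ replaced by $k_0(Q,\GG_r)$, the least level of a cell of $\GG_r$ inside $Q$. The proof there uses disjointness for the uniqueness of the cell $Q^r_j(W)$, and it uses $k_0(Q,\GG_r)=j$ in Claim 6. Both properties hold when $\GG_r^j$ consists of the cells of $\PP^j$ inside $I_r$, as in all the slicing criteria of \cite{AS}.

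Neither property can be omitted. Take $I=J=[0,1)$ with the dyadic grid, the identity as the only branch, and potential $1$. For $M\ge2$ let
$$Q_i=[0,1-2^{-i})\quad(1\le i\le M),\qquad f=\frac1M\sum_{i=1}^M1_{Q_i}.$$
Let the local grid be dyadic from level $M$ on. On the lower levels, either
\begin{itemize}
\item[(a)] put all the $Q_i$ on level $0$, or
\item[(b)] put $Q_i$ on level $i-1$.
\end{itemize}
In both cases $k_0(Q_i,\GG)=0$, and $Q_i$ is a disjoint union of dyadic intervals, one of each level $1,\dots,i$. So the literal hypotheses hold with constants independent of $M$. The displayed expansion of $f$ has coefficients at most $1/M$. Hence $\|(b_j)_j\|_{\ell^q}$ is $O(M^{-1/p'})$ in case (a) and $O(M^{-1/q'})$ in case (b). But $\Phi f=1$ on $[0,1/2)$, so by \eqref{lp} its norm stays away from zero. The estimate therefore fails for large $M$, in case (a) if $p>1$ and in case (b) if $q>1$.

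Our proof does cover overlapping cells, with the loss that this example predicts. If each point lies in at most $M$ cells of each $\GG_r^j$, use \eqref{hold} in place of disjointness when bounding $v_{r,j}$ in Step 2. Theorem \ref{main} then holds with $KM^{1/p'}$ in place of $K$.

\end{document}
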